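\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}

\begin{document}

\title[Regularity of tangent cones with a given multiplicity]{The growth of the regularity of tangent cones with a given multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Cohen-Macaulay local ring of dimension $d$ and multiplicity $e$. The classical bounds for the Castelnuovo-Mumford regularity of its tangent cone, and for its Hilbert coefficients, are powers of $e$ with factorial exponents. I show that the true growth is doubly exponential in $d$. The regularity is less than $e^{2^{d-1}}$ and $|e_i|<3e^{2^i}$. These bounds hold for all modules and $\mm$-primary ideals, with an extended degree in place of $e$.

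In the opposite direction, I construct Cohen-Macaulay local rings whose tangent cones have regularity at least $\lfloor e/3^{k+2}\rfloor^{2^k}$, where $k=\lfloor d/2\rfloor-1$. In particular, no bound is a polynomial in $e$ of degree independent of $d$.
\end{abstract}

\maketitle

\section*{Introduction}

The Hilbert function of a Cohen-Macaulay local ring $(A,\mm)$ is much less understood than that of a Cohen-Macaulay graded algebra, because the tangent cone $G(A)=\bigoplus_n\mm^n/\mm^{n+1}$ may have depth zero. Nevertheless, Srinivas and Trivedi \cite{ST} proved that only finitely many Hilbert functions occur for given dimension $d$ and multiplicity $e$. Rossi, Trung and Valla \cite{RTV} improved their estimates to
\begin{equation}\label{eq:old}
\reg G(A)\le e^{2(d-1)!-1}(e-1)^{(d-1)!},\qquad |e_i|\le e^{3\cdot i!-i}-1\qquad(d,i\ge2),
\end{equation}
and treated arbitrary local rings by means of extended degrees. The later versions for modules and $\mm$-primary ideals \cite{Linh} and for parameter ideals \cite{LT} also have the exponent $(d-1)!$. Doubly exponential bounds are known in terms of all the Hilbert coefficients \cite{DH}, but the factorial returns when these are estimated through $e$.

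Here I consider the question that these results leave open: what is the true order of growth? For a graded Cohen-Macaulay algebra the regularity is less than $e$. In the local case, to my knowledge, it was not known whether the factorial is needed, nor whether an exponent independent of $d$ would suffice. Both answers are negative (see Theorems \ref{th:main} and \ref{th:lower}).

\begin{itemize}
\item[(A)] Let $I$ be an $\mm$-primary ideal and $M$ a finitely generated module of dimension $d\ge1$ with extended degree $D$; if $M$ is Cohen-Macaulay, $D$ is its multiplicity. Then
\[
\reg G_I(M)\le 2\Big(\frac{D+1}{2}\Big)^{2^{d-1}}-2,\qquad |e_i(I,M)|<3D^{2^i}.
\]
\item[(B)] Let $d\ge2$, $k=\lfloor d/2\rfloor-1$, $e\ge2\cdot3^{k+2}$ and $\mu=\lfloor e/3^{k+2}\rfloor^{2^k}$. Over every field, among the Cohen-Macaulay local rings of dimension $d$ and multiplicity $e$ there is one with $\reg G(A)\ge\mu$ and one with $|e_d|\ge\mu/2$.
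\end{itemize}

Thus the best exponent of $e$ is $2^{\Theta(d)}$. I do not determine the base of this exponential, which lies between $\sqrt2$ and $2$. However, for rings containing a field, I prove that it is the same as the base in the classical problem of bounding the regularity of a graded module by the size of a presentation (Theorem \ref{th:compare}).

The proof of (A) uses a comparison from Cioffi's description of all the regularities that occur for a given Hilbert function \cite{C}, which builds on \cite{CLMR}. There, the first derivative of a Hilbert function is compared with the Hilbert function of a general hyperplane section. The excess of the former over the latter governs the regularity, and it can be prescribed by an \emph{expanded lifting}. I carry this comparison over to local rings. The factorial in \eqref{eq:old} comes from estimating a whole Hilbert polynomial at each step of an induction. If one estimates only the excess, each step costs just a squaring (Theorem \ref{th:section}). A recursion of this kind, on the regularity together with the length of the torsion, was used for graded ideals and modules in \cite{CS,CFN}.

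For statement (B), in Section \ref{sec:construction} I give a lifting that inserts the Hilbert function of an arbitrary graded module in the Hilbert-Samuel function of a Cohen-Macaulay local ring. It is applied to modules built by repeated squaring, in the spirit of Mayr and Meyer \cite{MM} and of Bayer and Stillman \cite{BS}. The rate of two variables for each squaring was first reached by Yap \cite{Y} for commutative Thue systems. The short version for modules needed here is proved in full.

\section{Preliminaries}

Numerical functions are understood to vanish on the negative integers. I write $\Delta H(n)=H(n)-H(n-1)$, $\Sigma H(n)=\sum_{i\le n}H(i)$, and $H\preceq H'$ if $H(n)\le H'(n)$ for all $n$. Length is denoted by $\ell$.

Let $W$ be a finitely generated module, concentrated in non-negative degrees, over a standard graded ring whose part of degree zero is Artinian. Denote by $H^i_+(W)$ its local cohomology with respect to the irrelevant ideal. Thus $H^0_+(W)$ is the largest submodule of finite length, and I set $\overline W=W/H^0_+(W)$. The \emph{regularity} is $\reg W=\max\{n+i: H^i_+(W)_n\ne0\}$, with the convention $\reg 0=-1$. The following facts can be found in \cite{BrSh}.
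\begin{itemize}
\item $W$ is generated in degrees $\le\reg W$, and its Hilbert function $H_W$ agrees with its Hilbert polynomial in degrees $>\reg W$.
\item The regularity does not change modulo a linear non-zero-divisor, nor if $W$ is viewed over another standard graded ring through a finite homomorphism.
\item If $0\to W'\to W\to W''\to0$ is exact, then
\begin{align*}
\reg W'&\le\max\{\reg W,\reg W''+1\},\\
\reg W&\le\max\{\reg W',\reg W''\},\\
\reg W''&\le\max\{\reg W,\reg W'-1\}.
\end{align*}
\end{itemize}

Let $(A,\mm)$ be a Noetherian local ring, $I$ an $\mm$-primary ideal, and $M\ne0$ a finitely generated module of dimension $d$. Until the end of Section \ref{sec:main} the residue field is infinite. For statements about multiplicities this is harmless, as one can pass to $A[X]_{\mm A[X]}$. Put $G(M)=G_I(M)=\bigoplus_n I^nM/I^{n+1}M$, and let $H_M$ and $\overline H_M$ be the Hilbert functions of $G(M)$ and of $\overline{G(M)}$. The \emph{Hilbert-Samuel function} is $\Sigma H_M(n)=\ell(M/I^{n+1}M)$, and it agrees with a polynomial for $n\ge\reg G(M)$. If $\sum_n H_M(n)z^n=h(z)/(1-z)^d$, the \emph{Hilbert coefficients} are $e_i=h^{(i)}(1)/i!$ for $0\le i\le d$. So the Hilbert-Samuel polynomial is $\sum_i(-1)^ie_i\binom{n+d-i}{d-i}$.

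An element $x\in I$ is \emph{superficial} for $M$ if its class $x^*\in I/I^2$ has a kernel of finite length on $G(M)$. A general element of $I$ is superficial. If $M$ has positive depth, a superficial element is a non-zero-divisor on $M$ and $I^{n+1}M:_Mx=I^nM$ for $n\gg0$ (see \cite[Chapter 1]{RV}).

\begin{definition}[\cite{DGV,Linh}]\label{def:deg}
An \emph{extended degree} with respect to $I$ is a numerical function $D$ on finitely generated modules such that:
\begin{itemize}
\item[(i)] $D(M)=D(M/L)+\ell(L)$, where $L=H^0_\mm(M)$;
\item[(ii)] $D(M)\ge D(M/xM)$ for a general $x\in I$, if $M$ has positive depth;
\item[(iii)] $D(M)=e_0(I,M)$, if $M$ is Cohen-Macaulay.
\end{itemize}
\end{definition}

\section{Regularities and superficial sections}

The first lemma is a form of an argument of Mumford \cite[Lecture 14]{Mu}.

\begin{lemma}\label{lem:gaps}
Let $W$ be generated in degree $0$, let $Z\subseteq W$ be a graded submodule of finite length $t$, and put $s=\reg(W/Z)+1$. Then
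\[
\sum_{i>n}\ell(Z_i)\le\max\{0,\,t-(n-s+1)\}\qquad\text{for every }n\ge s-1 .
\]
In particular, $Z_i=0$ for $i\ge s+t$, and $\reg W\le s+t-1$.
\end{lemma}

\begin{proof}
Write $W$ as a quotient of a free module $F$, generated in degree $0$, over a polynomial ring with Artinian coefficients. The kernel of $F\to W/Z$ has regularity at most $s$, and it maps onto $Z$. So $Z$ is generated in degrees $\le s$. Therefore, if $Z_i\ne0$ for some $i>n$, then $Z_s,\dots,Z_n$ are all non-zero. This gives the inequality. The last assertions follow by taking $n=s+t-1$.
\end{proof}

The induction will be carried by the following invariants.

\begin{definition}
Let $s(M)=\reg\overline{G(M)}+1$, $t(M)=\ell\big(H^0_+(G(M))\big)$ and $u(M)=s(M)+t(M)$.
\end{definition}

Since $M\neq0$, we have $u(M)\ge1$. If $M$ has finite length, then $s(M)=0$ and $u(M)=\ell(M)$.

\begin{lemma}\label{lem:torsion}
Let $d\ge1$ and $L=H^0_\mm(M)$. Then $\overline{G(M)}=\overline{G(M/L)}$, and
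\[
t(M)=t(M/L)+\ell(L),\qquad \reg G(M)\le\reg G(M/L)+\ell(L).
\]
\end{lemma}

\begin{proof}
For $n\gg0$ we have $L\cap I^nM=0$ by the Artin-Rees lemma. Hence the kernel of the surjection $G(M)\to G(M/L)$ has length $\ell(L)$. This proves the two equalities, and Lemma \ref{lem:gaps} gives the inequality.
\end{proof}

The next theorem is the local counterpart of the comparison with a hyperplane section used in \cite{C}. The function $E$ is the excess mentioned in the Introduction. The point is that its total mass is the torsion of the section, and that it also controls the torsion of $G(M)$.

\begin{theorem}\label{th:section} {\rm (Excess over a superficial section)}
Let $M$ have positive depth and let $x$ be superficial for $M$. Put $N=M/xM$, $s=s(N)$, $t=t(N)$ and $E=\Delta\overline H_M-\overline H_N$. Then:
\begin{itemize}
\item[(i)] $E\succeq0$, $\sum_nE(n)=t$, and $E(n)=0$ for $n\ge s+t$;
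\item[(ii)] $H_M(n)-\overline H_M(n)\le\sum_{i>n}E(i)$ for every $n$;
\item[(iii)] $\reg G(M)\le u(N)-1$ and $u(M)\le\binom{u(N)+1}{2}$.
\end{itemize}
\end{theorem}

\begin{proof}
The exact sequence
\[
0\to\frac{I^{n+1}M:_Mx}{I^nM}\to\frac{M}{I^nM}\xrightarrow{\ x\ }\frac{M}{I^{n+1}M}\to\frac{N}{I^{n+1}N}\to0
\]
gives Singh's inequality $H_M\preceq\Sigma H_N$ \cite{Si}, with equality in large degrees. It follows that the surjection $G(M)/x^*G(M)\to G(N)$ has a kernel of finite length, because both modules have Hilbert function $\Delta H_M$ in large degrees.

The form $x^*$ is a non-zero-divisor on $\overline{G(M)}$. Let $Q=\overline{G(M)}/x^*\overline{G(M)}$. Both $Q$ and $G(N)$ are quotients of $G(M)/x^*G(M)$ by submodules of finite length, so $\overline Q=\overline{G(N)}$. As $H_Q=\Delta\overline H_M$, the function $E$ is the Hilbert function of $H^0_+(Q)$. We obtain
\begin{equation}\label{eq:sandwich}
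\Sigma\overline H_N+\Sigma E\ =\ \overline H_M\ \preceq\ H_M\ \preceq\ \Sigma H_N\ \preceq\ \Sigma\overline H_N+t ,
\end{equation}
where all the inequalities are equalities in large degrees. Hence $\sum_nE(n)=t$. Moreover, \eqref{eq:sandwich} gives $H_M(n)-\overline H_M(n)\le t-\Sigma E(n)$, which is (ii).

Now apply Lemma \ref{lem:gaps} to $H^0_+(Q)\subseteq Q$. It completes the proof of (i) and shows that $\reg\overline{G(M)}=\reg Q\le s+t-1$, that is, $s(M)\le s+t$. Together with (ii), it also shows that the length of $H^0_+(G(M))_n$ is at most $t$ for $0\le n<s$, and at most $\max\{0,t-(n-s+1)\}$ for $n\ge s$. Consequently $\reg G(M)\le s+t-1$ and $t(M)\le st+\binom t2$. Finally,
\[
u(M)\le s+t+st+\binom t2\le s+t+\binom{s+t}{2}=\binom{s+t+1}{2}.\qedhere
\]
\end{proof}

\section{From the excess to the main result}\label{sec:main}

Put $M_d=M$. For $j=d,\dots,1$ let $M_j'=M_j/H^0_\mm(M_j)$, choose a general element $x_j\in I$, and put $M_{j-1}=M_j'/x_jM_j'$. Then $M_j$ has dimension $j$. Write
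\[
l_j=\ell(H^0_\mm(M_j)),\qquad u_j=u(M_j),
\]
so that $u_0=l_0$. By Definition \ref{def:deg}, $l_0+\dots+l_d\le D(M)$ for every extended degree $D$. If $M$ is Cohen-Macaulay, then $l_0=e_0(I,M)$ and the other $l_j$ vanish.

\begin{proposition}\label{prop:rec}
Fix $0\le a<d$, and put $c_j=u_a+l_{a+1}+\dots+l_j$ for $a\le j\le d$. Then
\[
u_j\le2\Big(\frac{c_j+1}2\Big)^{2^{j-a}}-1,\qquad
\reg G(M)\le2\Big(\frac{c_d+1}2\Big)^{2^{d-1-a}}-2 .
\]
\end{proposition}

\begin{proof}
Lemma \ref{lem:torsion} and Theorem \ref{th:section}(iii) give
\begin{equation}\label{eq:rec}
u_j\le\binom{u_{j-1}+1}{2}+l_j,\qquad \reg G(M)\le u_{d-1}-1+l_d .
\end{equation}
Since $u_{j-1}\ge1$, the first of these implies
\[
\frac{u_j+1}{2}\le\Big(\frac{u_{j-1}+1}{2}\Big)^2+\frac{l_j}2 .
\]
Now $y^m+b\le(y+b)^m$ whenever $y\ge1$, $m\ge1$ and $b\ge0$. So the bound on $u_j$ follows by induction on $j$. The bound on the regularity follows in the same way from the second inequality in \eqref{eq:rec}.
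\end{proof}

\begin{theorem}\label{th:main} {\rm (Main Result)}
Let $M$ have dimension $d\ge1$, and let $D=D(M)$ for an extended degree with respect to $I$. Then
\[
\reg G_I(M)\le2\Big(\frac{D+1}2\Big)^{2^{d-1}}-2<D^{2^{d-1}},\qquad |e_i|<3D^{2^i}\quad(0\le i\le d).
\]
If $M$ is Cohen-Macaulay, this holds with $D=e_0(I,M)$.
\end{theorem}

\begin{proof}
By convexity, $2(\frac{D+1}2)^m-1\le D^m$ for $m\ge1$. So Proposition \ref{prop:rec} with $a=0$ gives the bounds on the regularity, and also $u_j\le D^{2^j}$ for all $j$.

For $0\le j<d$, let $E_j(z)$ be the generating polynomial of the excess of $M_{j+1}'$ over its section $M_j$. Let $E_d(z)$ be the Hilbert series of $H^0_+(G(M))$. All these polynomials have non-negative coefficients $E_{j,n}$, and $E_j(1)=t(M_j)\le u_j$. Moreover $\deg E_j<u_j$ for $j<d$, by Theorem \ref{th:section}(i).

We have $\overline H_{M_0}=0$, and $\Delta\overline H_{M_{j+1}}(n)=\overline H_{M_j}(n)+E_{j,n}$ for $j<d$. Therefore the numerator of the Hilbert series of $G(M)$ is $h(z)=\sum_{j=0}^d(1-z)^jE_j(z)$, and
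\[
e_i=\sum_{j=0}^i(-1)^j\sum_nE_{j,n}\binom{n}{i-j}.
\]
The summand of index $j$ has absolute value at most $u_j^{\,i-j+1}/(i-j)!$. This is at most $D^{2^i}/(i-j)!$, because $i-j+1\le2^{i-j}$. We conclude since $\sum_m1/m!<3$.
\end{proof}

Recall that a local ring $A$ of dimension $d$ is \emph{generalized Cohen-Macaulay} if $b(A)=\sum_{i<d}\binom{d-1}{i}\ell(H^i_\mm(A))$ is finite. For such rings, Linh and Trung \cite{LT} bound $\reg G_I(A)$ by about $(4b(A))^{(d-1)!}$, uniformly over all parameter ideals $I$. The factorial disappears here too.

\begin{corollary}\label{cor:param} {\rm (Parameter ideals)}
If $A$ is generalized Cohen-Macaulay of dimension $d\ge2$, then every parameter ideal $I$ satisfies
\[
\reg G_I(A)\le2\Big(\frac{b(A)+2}{2}\Big)^{2^{d-2}}-2 .
\]
\end{corollary}

\begin{proof}
Take $M=A$, and define $b$ for modules by the same formula. Then $b(M_j')=b(M_j)-l_j$, and the long exact sequence of local cohomology gives $b(M_{j-1})\le b(M_j')$ for $j\ge2$. Hence $l_1+\dots+l_d\le b(A)$.

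The general elements $x_1,\dots,x_d$ generate $I$. So $I$ acts on $M_1'$ as the ideal generated by the non-zero-divisor $x_1$, and $G(M_1')=(M_1'/x_1M_1')[X]$. Thus $u_1=1+l_1$, and Proposition \ref{prop:rec} with $a=1$ applies.
\end{proof}

\begin{example}
For a Cohen-Macaulay local ring of dimension $1$, Theorem \ref{th:main} returns the classical sharp bound $\reg G(A)\le e-1$. In dimensions $3$, $4$, $5$ it replaces the exponents $5$, $17$, $71$ of \eqref{eq:old} by $4$, $8$, $16$. If $d=4$ and $e=3$, the bound \eqref{eq:old} is $11\,337\,408$. On the other hand, \eqref{eq:rec} gives $u_1\le6$, $u_2\le21$ and $u_3\le231$, so that $\reg G(A)\le230$.
\end{example}

\section{Explicit construction of Cohen-Macaulay local rings with large regularity}\label{sec:construction}

From now on $I=\mm$, the field $K$ is arbitrary, $S=K[x_1,\dots,x_d]$ and $R=K[[x_1,\dots,x_d]]$.

An expanded lifting \cite{CLMR,C} produces a scheme whose Hilbert function exceeds a standard one by a prescribed amount. The next construction does this for Cohen-Macaulay local rings, and the prescribed amount is the Hilbert function of any graded module.

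\begin{theorem}\label{th:lifting} {\rm (Lifting of a graded module)}
Let $F=S^g$ be generated in degree $0$. Let $U\subseteq F$ be generated by homogeneous elements $f_1,\dots,f_m$, possibly zero, of degrees $\delta_1,\dots,\delta_m\le\delta$, where $\delta\ge1$. Then there is a complete Cohen-Macaulay local $K$-algebra $A$, with residue field $K$, dimension $d$ and multiplicity
\[
e=\delta+2+g+\sum_{i=1}^m(\delta_i+1),
\]
such that $\reg G(A)\ge\reg(F/U)+1$ and
\begin{equation}\label{eq:samuel}
\ell(A/\mm^{n+1})=\varphi(n)+H_{F/U}(n-1)\qquad\text{for all }n.
\end{equation}
Here $\varphi$ depends only on $d$, $g$, $\delta$ and the $\delta_i$.
\end{theorem}

\begin{proof}
Let $\widehat F=F\otimes_SR$, and consider the free $R$-module
\[
P=\widehat F\oplus\bigoplus_{i=1}^m\bigoplus_{j=0}^{\delta_i}Rw_{i,j}.
\]
Define an endomorphism $y$ of $P$ by
\[
yw_{i,j}=w_{i,j+1}\quad(j<\delta_i),\qquad yw_{i,\delta_i}=f_i,\qquad y\widehat F=0.
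\]
Then $P$ is a module over $A_0=R[y]/(y^{\delta+2})$. Let $A=A_0\oplus P$ be the trivial extension, in which $P^2=0$. It is a local ring, free of rank $e$ over $R$, hence Cohen-Macaulay of dimension $d$. The ideal $(y)\oplus P$ is nilpotent, so $J=(x_1,\dots,x_d)$ generates a reduction of $\mm$. Therefore the multiplicity is $e$, and $G(A)$ is a finite $S$-module.

Let $\nn=(J,y)\subset A_0$. Then $\mm^n=\nn^n\oplus\nn^{n-1}P$ for $n\ge1$. For $q\ge1$, the module $y^qP$ is generated by the $w_{i,j}$ with $j\ge q$ and by the $f_i$ with $\delta_i+1\ge q$. Since $\nn^nP=\sum_{q=0}^nJ^{n-q}y^qP$, we get
\[
\nn^nP=\big(J^n\widehat F+U_{n-1}\big)\oplus\bigoplus_{i,j}J^{\max\{n-j,0\}}w_{i,j}.
\]
The quotient of $J^n\widehat F+U_{n-1}$ by $J^{n+1}\widehat F+U_n$ is $U_{n-1}\oplus(F/U)_n$, and this decomposition is compatible with multiplication by the $x_i$. So, as a graded $S$-module,
\[
G(A)\cong S[y]/(y^{\delta+2})\ \oplus\ \bigoplus_{i,j}S(-j-1)\ \oplus\ (F/U)(-1)\ \oplus\ U(-2).
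\]
The bound on the regularity follows. The last two summands have Hilbert function $H_F(n-2)+\Delta H_{F/U}(n-1)$, and summing over the degrees gives \eqref{eq:samuel}.
\end{proof}

It remains to find small presentations that encode large numbers. I do this first without a grading.

\begin{lemma}\label{lem:square}
Let $\delta\ge1$, $k\ge0$ and $B_k=K[z,p_1,q_1,\dots,p_k,q_k]$. There is a $B_k$-module $N_k$, presented by $2\cdot3^k$ generators and $3^{k+1}-2$ relations with coefficients of degree at most $\delta$, in which two of the generators $a,b$ satisfy
\[
\operatorname{Ann}(b)=(p_1,q_1,\dots,p_k,q_k),\qquad a=z^{\delta^{2^k}}b .
\]
\end{lemma}

\begin{proof}
For $k=0$ take the generators $a,b$ and the relation $a=z^\delta b$.

Suppose that $N_k$ is given, and write $\nu=\delta^{2^k}$, $p=p_{k+1}$ and $q=q_{k+1}$. For $w\in\{z,p,q\}$, let $N^w$ be the base change of $N_k$ along the map $B_k\to B_{k+1}$ that sends $z$ to $w$ and fixes the other variables. This map is flat. Hence the submodule of $N^w$ generated by $b^w$ is isomorphic to $B=B_{k+1}/(p_1,q_1,\dots,p_k,q_k)=K[z,p,q]$, and $a^w=w^\nu b^w$. Define $N_{k+1}$ as the quotient of $N^z\oplus N^p\oplus N^q$ by the four relations
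\[
b^z=b^p,\qquad b^z=b^q,\qquad p\,b^z=q\,a^z,\qquad q\,a^q=0 .
\]
They all lie in the submodule $Bb^z\oplus Bb^p\oplus Bb^q$. So the image of this submodule in $N_{k+1}$ is
\[
B/(p-qz^\nu,\ q^{\nu+1})\cong K[z,q]/(q^{\nu+1}).
\]
Under this identification $a^q=q^\nu$ and $a^p=p^\nu=z^{\nu^2}q^\nu$. The annihilator of $q^\nu$ in $B$ is $(p,q)$. Thus $b=a^q$ and $a=a^p$ have the required properties, and the numbers of generators and relations are as stated.
\end{proof}

\begin{theorem}\label{th:lower} {\rm (Lower bound)}
Let $d\ge2$, $k=\lfloor d/2\rfloor-1$, $e\ge2\cdot3^{k+2}$ and $\mu=\lfloor e/3^{k+2}\rfloor^{2^k}$. There are two Cohen-Macaulay local $K$-algebras of dimension $d$ and multiplicity $e$ such that:
\begin{itemize}
\item[(i)] their Hilbert-Samuel polynomials differ by a constant $c\ge\mu$, so one of them has $|e_d|\ge\mu/2$;
\item[(ii)] for one of them, the Hilbert-Samuel function and polynomial disagree at $n=\mu-1$, so $\reg G(A)\ge\mu$.
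\end{itemize}
\end{theorem}

\begin{proof}
Put $\delta=\lfloor e/3^{k+2}\rfloor\ge2$. Name the variables of $S$ as $h,z,p_1,q_1,\dots,p_k,q_k$, with one further variable if $d$ is odd. Let $F$ be the free $S$-module on the generators of $N_k$, all placed in degree $0$. Let $U'\subseteq F$ be generated by:
\begin{itemize}
\item the relations of $N_k$, homogenized with respect to $h$;
\item the element $a$;
\item the elements $xb$, for the $d-2$ variables $x$ other than $z$ and $h$;
\item the element $0$, regarded as a generator of degree $0$.
\end{itemize}
Define $U''$ by the same list, with $b$ in place of the last element. Each list has at most $4\cdot3^k$ members, because $d-2\le2k+1\le3^k$. So the multiplicity in Theorem \ref{th:lifting} is at most
\[
\delta+2+2\cdot3^k+4\cdot3^k(\delta+1)\le3^{k+2}\delta\le e .
\]
Appending further zeros of degree $0$ to both lists, we make it equal to $e$. Let $A'$ and $A''$ be the resulting rings. They have the same function $\varphi$, so by \eqref{eq:samuel} their Hilbert-Samuel functions differ by $H_C(n-1)$, where $C=U''/U'$.

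The module $C$ is generated by $b$ and is a quotient of $K[z,h]$. Dehomogenization is exact, so by Lemma \ref{lem:square} setting $h=1$ turns $C$ into $K[z]/(z^\mu)$. Thus $C$ defines a finite subscheme of $\mathbb P^1$ of some length $c\ge\mu$. Its Hilbert polynomial is the constant $c$, which proves (i). On the other hand, $H_C(\mu-2)\le\mu-1<c$. So the two Hilbert-Samuel functions cannot both agree with their polynomials at $n=\mu-1$, which proves (ii).
\end{proof}

\begin{example}
Gorenstein rings behave no better. Let $A$ be one of the rings above and $\omega=\operatorname{Hom}_R(A,R)$. The trivial extension $A\oplus\omega$ is Gorenstein of dimension $d$ and multiplicity $2e$. Its tangent cone has $G(A)$ as a direct summand over $S$, so its regularity is at least $\reg G(A)$.
\end{example}

\begin{example}
At the price of a larger multiplicity, one can even use complete intersections. Let $f_1,\dots,f_m\in S$ be forms of degree $1$ or $2$, and let
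\[
A=R[y_1,\dots,y_m]/(y_1^3-f_1,\dots,y_m^3-f_m).
\]
This ring is free of rank $3^m$ over $R$, so $e\le3^m$. Each $f_i$ vanishes in $G(A)$, and $A/(y_1,\dots,y_m)$ has tangent cone $T=S/(f_1,\dots,f_m)$. This gives maps $T\to G(A)\to T$ whose composite is the identity. By functoriality, $\operatorname{Tor}^S(T,K)$ is a graded direct summand of $\operatorname{Tor}^{S[y_1,\dots,y_m]}(G(A),K)$, so $\reg G(A)\ge\reg T$.

For every $r\ge1$, Koh \cite{K} gives $22r-2$ such forms in $22r-1$ variables with a minimal syzygy of degree at least $2^{2^{r-1}}$. Thus there are complete intersections with $d=22r-1$, $e\le3^{d-1}$ and $\reg G(A)\ge2^{2^{r-1}}-2$.
\end{example}

\section{Comparison with graded modules}

Let $K$ be infinite. Denote by $\mathcal L(d,e)$ the largest value of $\reg G(A)$ for a complete Cohen-Macaulay local $K$-algebra $A$ with residue field $K$, dimension $d$ and multiplicity at most $e$. Denote by $\mathcal M(d,m)$ the largest value of $\reg(S^g/U)$, where $g\le m$ and $U$ is a graded submodule generated in degrees at most $m$. Estimating $\mathcal M$ is the version for modules of the problem discussed in \cite{BM,CS,CFN}. I show that the two problems are equivalent. The module $C$ in the proof is a variant of the Sally module \cite{V}.

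\begin{theorem}\label{th:compare}
For all $d,e,m\ge1$,
\[
\mathcal L(d,e)\le\mathcal M(d,de^2)+1,\qquad \mathcal M(d,m)<\mathcal L\big(d,(m+1)^{d+2}\big).
\]
\end{theorem}

\begin{proof}
A submodule $U$ as in the definition of $\mathcal M(d,m)$ needs at most $m\binom{m+d}{d}\le m(m+1)^d$ generators. The ring attached to it by Theorem \ref{th:lifting} has multiplicity at most $2m+2+m(m+1)^{d+1}\le(m+1)^{d+2}$. This gives the second inequality.

For the first, $\mathcal M$ is non-decreasing in its second argument, so we may assume that $A$ has multiplicity exactly $e$. Applying Singh's inequality $d$ times, we get $H_A(n)\le e\binom{n+d-1}{d-1}$, which is smaller than $\binom{n+d}{d}$ for $n=de$. The theorem of Eakin and Sathaye \cite{ES} states that, if $\mm^n$ has fewer than $\binom{n+d}{d}$ generators, then $\mm^n=J\mm^{n-1}$ for an ideal $J=(x_1,\dots,x_d)\subseteq\mm$. With $r=de-1$, we thus have $\mm^{n+1}=J\mm^n$ for all $n\ge r$. The ring $A$ is free of rank $e$ over $R=K[[x_1,\dots,x_d]]$, and $J^n\subseteq\mm^n\subseteq J^{n-r}$ for all $n$, where non-positive powers of $J$ mean $A$.

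Consider the graded $S$-modules
\[
C=\bigoplus_n\mm^n/J^n\ \subseteq\ \bigoplus_nJ^{n-r}/J^n\cong\bigoplus_{j=1}^rS(-j)^e ,
\]
on which $x_i$ acts by multiplication and raises the degree by one. The isomorphism comes from expanding the elements of $A\cong R^e$ in power series. The module $C$ is generated in degrees $\le r$, and it embeds in $S^{er}$ because $S(-j)$ embeds in $S$. So $\reg C\le\mathcal M(d,de^2)+1$.

Finally, with $C'=\bigoplus_n\mm^n/J^{n+1}$, there are exact sequences
\[
0\to S^e\to C'\to C\to0,\qquad 0\to C(1)\to C'\to G(A)\to0 .
\]
They give $\reg G(A)\le\max\{0,\reg C\}$.
\end{proof}

\begin{remark}
Consider the optimal exponents
\[
\eta_d=\limsup_{e\to\infty}\frac{\log\mathcal L(d,e)}{\log e},\qquad
\gamma_d=\limsup_{m\to\infty}\frac{\log\mathcal M(d,m)}{\log m}.
\]
For $d\ge2$, Theorems \ref{th:main}, \ref{th:lower} and \ref{th:compare} give
\[
2^{\lfloor d/2\rfloor-1}\le\eta_d\le2^{d-1},\qquad \frac{\gamma_d}{d+2}\le\eta_d\le2\gamma_d .
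\]
In particular, $\limsup_d\eta_d^{1/d}=\limsup_d\gamma_d^{1/d}$. So any progress on the base for graded modules transfers to Cohen-Macaulay local rings containing a field, and conversely.
\end{remark}

\end{document}
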